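\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round,authoryear]{natbib}
\usepackage{hyperref}

\newcommand{\VR}{\mathrm{VR}}
\newcommand{\VRm}{\mathrm{VR}^{\mathrm m}_{\le}}
\newcommand{\dVR}{\overrightarrow{\mathrm{VR}}}
\newcommand{\dVRm}{\overrightarrow{\mathrm{VR}}{}^{\mathrm m}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem*{known}{Theorem}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A McCord-type theorem for infinite and metric directed graphs}
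\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mili\'cevi\'c and Scoville proved that a finite directed graph, regarded as a \v{C}ech closure space, has the weak homotopy type of its directed Vietoris-Rips complex. We extend their theorem in two directions. For a directed graph of any cardinality, we show that the comparison map is bijective on homotopy classes of maps from every metrizable space. We then allow the vertices to form a metric space, and prove that under properness and local connectivity hypotheses the resulting closure space has the weak homotopy type of a directed Vietoris-Rips metric thickening. This applies, at every scale $r$, to the closure $c_r(A)=\{x: d(x,A)\le r\}$ on a compact semialgebraic set or a closed real-analytic Riemannian manifold. For these spaces we also identify the homotopy groups with the limit of those of the Vietoris-Rips complexes at scales decreasing to $r$. A pair of smooth arcs in the plane shows that the local hypothesis cannot be omitted.
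\end{abstract}

\maketitle

\section{Introduction}

A continuous map from a sphere to a closure space can be very irregular, so the homotopy and singular homology groups of such a space are rarely accessible from their definitions. The usual remedy is to find a geometric model that maps to the space by a weak homotopy equivalence. \citet{McCord1966} did this for posets, using the order complex. Replacing the partial order by a reflexive relation gives a directed graph, or digraph, which is a closure space but usually not a topological space. For finite digraphs the following is known.

\begin{known}[\citealp{MS}]
If $(X,E)$ is a finite digraph, then there is a weak homotopy equivalence $f_X\colon|\dVR(X,E)|\to(X,E)$ from the realization of its directed Vietoris-Rips complex.
\end{known}

The proof is an induction on the number of vertices, together with a gluing theorem for finite interior covers. Both steps use finiteness. Our first result removes this hypothesis and strengthens the conclusion. No local finiteness is required of the digraph, and no compactness, dimension bound or cell structure is required of the test space.

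\begin{main}[Theorem \ref{thm:discrete}]
For every digraph $(X,E)$ there is a weak homotopy equivalence $p_X\colon|\dVR(X,E)|\to(X,E)$, natural up to homotopy. For every metrizable space $Z$ it induces a bijection
\[[Z,|\dVR(X,E)|]\longrightarrow[Z,(X,E)].\]
\end{main}

Digraphs are exactly the closure spaces in which every point has a smallest neighborhood. This excludes the main examples of \citet{Rieser}, namely a metric space $X$ with the closure operator
\[c_r(A)=\{x\in X\mid d(x,A)\le r\}.\]
Here the Vietoris-Rips complex gives the wrong answer, already for the circle (Example \ref{ex:circle}).

To treat both kinds of space we consider \emph{metric digraphs}, that is, reflexive relations on metric spaces. We replace the simplicial complex by its \emph{thickening} $\dVRm(X,E)$, which has the same points, regarded as probability measures with the Wasserstein topology. We call a metric digraph \emph{tame} if it is proper and its spaces of $k$-tuples spanning a simplex are locally connected in all dimensions (Definitions \ref{def:proper} and \ref{def:tame}). Our main result is the following.

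\begin{main}[Theorem \ref{thm:main}]
For every tame metric digraph $(X,E)$ there is a weak homotopy equivalence $p_X\colon\dVRm(X,E)\to(X,E)$.
\end{main}

A finite digraph is tame and its thickening is $|\dVR(X,E)|$, so the theorem of Mili\'cevi\'c and Scoville is the case of finite $X$. For the operators $c_r$, the method also gives an answer in terms of ordinary simplicial complexes. Write $E_r=\{(x,y)\mid d(x,y)\le r\}$.

\begin{main}[Theorem \ref{thm:limit}]
Let $X$ be a compact metric space and let $r\ge0$ be such that $(X,E_r)$ is tame. Then for all $n\ge0$ and all base points in $X$,
\[\pi_n\bigl(\VRm(X;r)\bigr)\cong\pi_n(X,c_r)\cong\varprojlim_{s>r}\pi_n\bigl(|\VR_<(X;s)|\bigr).\]
\end{main}

The hypothesis holds at every scale, including the critical ones, for compact semialgebraic sets and for closed real-analytic Riemannian manifolds. Smoothness of a subset of Euclidean space is not enough.

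\begin{main}[Theorem \ref{thm:counter}]
There is a union $X$ of two disjoint compact $C^\infty$ arcs in the plane such that $\pi_1(X,c_1)$ is uncountable, while $\VRm(X;1)$ and $|\VR_\le(X;1)|$ have countable fundamental groups.
\end{main}

Section \ref{sec:applied} presents consequences for applied topology, and Section \ref{sec:background} fixes the definitions. Section \ref{sec:tools} contains the homotopical tools, including an approximation result whose proof occupies the Appendix. The four theorems are proved in Section \ref{sec:main}.

\subsection*{Related works}
We describe the nearest results in three areas.

\paragraph{\emph{Algebraic topology for closure spaces.}}
The homotopy theory used here is that of \citet{Rieser} and \citet{BM}. Apart from \citet{MS}, the closest result is due to \citet{Trevino}, who independently compared undirected graphs with their Vietoris-Rips complexes. We claim no novelty for the weak equivalence in Theorem A when $E$ is symmetric, or when $E$ is transitive, where it is McCord's. \citet{DP} identify Vietoris-Rips homology of arbitrary metric spaces with a different theory, whose simplices have finite domains.

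\paragraph{\emph{Topological posets.}}
\citet{AG} extended McCord's theorem to a class of mirrored topological posets, comparing the topological order complex with the Up topology. This is the nearest precedent we know for putting a topology on the vertex set. Theorem B assumes neither transitivity nor a rank function, and its target need not be topological.

\paragraph{\emph{Vietoris-Rips thickenings.}}
Metric thickenings were introduced by \citet{AAF}, and ours is the evident directed version. For the strict inequality $\operatorname{diam}<r$, they were compared with the simplicial complexes by \citet{AFV}, \citet{Gillespie} and \citet{AKV}. Those results concern open conditions, under which a small perturbation of a simplex is still a simplex. Theorems B and C concern closed conditions, where this fails. \citet{MW} use sublevel sets of the diameter on $X^k$ to study inclusions between open Vietoris-Rips complexes. Tameness of $E_r$ is a local condition on the corresponding closed sublevel sets.

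\section{Contributions to Applied Topology}\label{sec:applied}

We write $\VR_<(X;r)$ and $\VR_\le(X;r)$ for the complexes of finite subsets of diameter $<r$ and $\le r$, and $\VRm(X;r)$ for the thickening of the latter.

\begin{example}
Weak homotopy equivalences of closure spaces induce isomorphisms on singular homology and cohomology with any coefficients \citep{MS}. Theorem A therefore computes these groups for infinite digital images and directed Cayley graphs.

It also applies to an arbitrary metric space $X$. Let $\Gamma_s$ be the graph on the set $X$ whose edges are the pairs at distance $<s$. For $r<s$ the identity maps $(X,c_r)\to\Gamma_s\to(X,c_s)$ are continuous. Hence the persistence modules $H_n(X,c_\bullet)$ and $H_n(\VR_<(X;\bullet))$ are $\eps$-interleaved for every $\eps>0$. An interleaving does not determine what happens at an individual scale, and this is what Theorems B and C supply.
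\end{example}

\begin{example}\label{ex:circle}
Let $S^1$ be the geodesic circle of length $2\pi$. \citet{Rieser} computed the fundamental group of $(S^1,c_r)$ at small scales. \citet{Moy} proved that $\VRm(S^1;r)\simeq S^{2k+1}$ when
\[\frac{2\pi k}{2k+1}\le r<\frac{2\pi(k+1)}{2k+3},\qquad k\ge0.\]
By Theorem B, $(S^1,c_r)$ has the weak homotopy type of $S^{2k+1}$ in the same range. For $r\ge\pi$ it is indiscrete, so all scales are covered. At $r=2\pi k/(2k+1)$ the complex $\VR_\le(S^1;r)$ is instead homotopy equivalent to an uncountable wedge of $2k$-spheres \citep{AA}. Thus the thickening in Theorem B cannot be replaced by the complex.
\end{example}

\begin{example}
Let $S^n$ be the unit geodesic sphere, $n\ge1$, and put $\zeta_n=\arccos(-1/(n+1))$. \citet{AAF} proved that $\VRm(S^n;r)\simeq S^n$ for $r<\zeta_n$, and that
\[\VRm(S^n;\zeta_n)\simeq W_n:=\Sigma^{n+1}\bigl(\mathrm{SO}(n+1)/A_{n+2}\bigr).\]
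By Theorem B these are also the weak homotopy types of $(S^n,c_r)$ for $r\le\zeta_n$.

Information can be passed back to the simplicial complexes. A preprint of \citet{MW} shows that the inclusion $\VR_<(S^n;s)\subset\VR_<(S^n;s')$ is a homotopy equivalence whenever $[s,s')$ avoids a certain set of critical diameters. It also shows that this set is finite in $(0,b]$ for each $b<\zeta_{n-1}$. Since $\zeta_n<\zeta_{n-1}$, these results and Corollary \ref{cor:gap} give an $\eps_n>0$ such that
\[|\VR_<(S^n;s)|\simeq W_n\qquad\text{for }\zeta_n<s\le\zeta_n+\eps_n.\]
For $n=1$ this is due to \citet{AA}. For $n=2$ see \citet{Katz} and \citet{LMO}. Nothing else in this paper depends on the preprint.
\end{example}

\section{Background}\label{sec:background}

Throughout, $I=[0,1]$, balls $B(x,\rho)$ are open, and finite products of metric spaces carry the maximum metric. The disc $D^0$ is a point and $S^{-1}=\varnothing$.

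\subsection{Closure spaces}
A \textbf{closure space} is a set $Y$ with an operator $c$ on its subsets such that $c(\varnothing)=\varnothing$, $A\subset c(A)$ and $c(A\cup B)=c(A)\cup c(B)$. A set $N$ is a \textbf{neighborhood} of $y$ if $y\notin c(Y\setminus N)$. A function $f$ is continuous exactly when, for each point $z$, the preimage of every neighborhood of $f(z)$ is a neighborhood of $z$ \citep[16.A.4]{Cech}. Continuous maps can be pasted along a finite closed cover of a topological domain.

Homotopies are parametrized by $I$, and $\pi_n(Y,y)=[(D^n,S^{n-1}),(Y,y)]$ for $n\geq1$. A \textbf{weak homotopy equivalence} is a map that is bijective on $\pi_0$ and on every $\pi_n$ at every base point. Closure spaces form a full subcategory of pseudotopological spaces, and these notions agree with those of \citet{MS}.

As for topological spaces, the singular simplicial set of $Y$ is a Kan complex with homotopy groups $\pi_n(Y,y)$. So two topological spaces joined by a zigzag of weak homotopy equivalences of closure spaces have the same weak homotopy type in the usual sense.

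\subsection{Metric digraphs as closure spaces}
A \textbf{metric digraph} $(X,E)$ is a metric space $X$ with a reflexive relation $E\subset X\times X$. We put
\[U_x=\{y\in X\mid yEx\},\qquad c_E(A)=\{x\in X\mid U_x\cap\overline A\ne\varnothing\},\]
and also write $(X,E)$ for the closure space $(X,c_E)$. The neighborhoods of $x$ in $(X,E)$ are the sets whose metric interior contains $U_x$.

A \textbf{digraph} is a metric digraph in which all nonzero distances are $1$. Then $U_x$ is the smallest neighborhood of $x$, and $c_E$ is the closure operator used by \citet{MS}.

\begin{definition}\label{def:proper}
A metric digraph is \textbf{proper} if $E\cap\bigl((K\times X)\cup(X\times K)\bigr)$ is compact for every compact $K\subset X$.
\end{definition}

For a digraph this means locally finite, and for compact $X$ it means that $E$ is closed. In any proper metric digraph, $E$ is closed and each $U_x$ is compact. A function $F$ from a metric space to a proper $(X,E)$ is therefore continuous at $z$ if and only if
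\begin{equation}\label{eq:cont}
z_j\to z\quad\Longrightarrow\quad d\bigl(F(z_j),U_{F(z)}\bigr)\to0.
\end{equation}

\begin{lemma}\label{lem:proper}
Let $(X,E)$ be proper.
\begin{enumerate}
\item If $y_jEx_j$ and $x_j\to x$ in $X$, then $d(y_j,U_x)\to0$.
\item If $Z$ is a compact metric space and $F\colon Z\to(X,E)$ is continuous, then $F(Z)$ has compact closure in the metric space $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1) the pairs $(y_j,x_j)$ lie in a compact subset of $E$, and each cluster point has the form $(y,x)$ with $y\in U_x$. In (2), any sequence in $Z$ has a subsequence $z_j\to z$. By \eqref{eq:cont} the points $F(z_j)$ approach the compact set $U_{F(z)}$, so they have a convergent subsequence.
\end{proof}

For any metric space write $X_r=(X,c_r)$. The neighborhoods of $x$ in $X_r$ are the sets containing $B(x,s)$ for some $s>r$. Thus a function $F$ from a metric space to $X_r$ is continuous at $z$ if and only if
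\begin{equation}\label{eq:cr}
\limsup_{w\to z}d\bigl(F(w),F(z)\bigr)\le r.
\end{equation}
If closed balls in $X$ are compact, then $(X,E_r)$ is proper and $c_{E_r}=c_r$, because the distance from a point to a nonempty closed set is attained.

\subsection{Directed Vietoris-Rips complexes and thickenings}
A nonempty finite set $\sigma\subset X$ is a \textbf{simplex} if it can be listed as $x_1,\dots,x_k$ with $x_iEx_j$ for all $i<j$. Allowing repetitions in the list gives the same notion. The simplices form the \textbf{directed Vietoris-Rips complex} $\dVR(X,E)$.

Points of the realization $|\dVR(X,E)|$ are written as probability measures $\sum t_i\delta_{x_i}$ whose support is a simplex. The realization has the CW topology, so every compact subset lies in a finite subcomplex.

On finitely supported signed measures on $X$ we use the norm
\[\|\mu\|=\sup\Bigl\{\,\Bigl|\int h\,d\mu\Bigr| \;:\; h\colon X\to[0,1]\text{ is $1$-Lipschitz}\Bigr\}.\]
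On probability measures it gives the $1$-Wasserstein distance for $\min(d,1)$. The \textbf{thickening} $\dVRm(X,E)$ is the set $|\dVR(X,E)|$ with this metric. For finite $X$ the two topologies agree. For $E=E_r$ we obtain the space $\VRm(X;r)$ of \citet{AAF}.

We use three facts about finitely supported probability measures.
\begin{enumerate}
\item[(W1)] $\bigl\|\sum t_i\delta_{x_i}-\sum t_i\delta_{y_i}\bigr\|\le\max_i d(x_i,y_i)$.
\item[(W2)] If $\nu_j\to\mu$ and $x\in\supp\mu$, then $d(x,\supp\nu_j)\to0$.
\item[(W3)] For compact $K\subset X$ and $\alpha>0$ there is a $k$ such that every $\mu$ supported in $K$ is at distance at most $\alpha$ from a probability measure with at most $k$ atoms, all in $\supp\mu$.
\end{enumerate}
The first is immediate. For the second, test against $\max(0,\eps-d(\cdot,x))$ with $0<\eps\le1$. For the third, partition $K$ into $k$ sets of diameter at most $\alpha$, and move the mass in each set to one atom of $\mu$ in that set.

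\subsection{Tameness}
For $k\ge1$ define the \textbf{clique space}
\[C_k=\{(x_1,\dots,x_k)\in X^k\mid\{x_1,\dots,x_k\}\text{ is a simplex}\}.\]
It is the union, over all permutations of the coordinates, of the sets $\{x_iEx_j\text{ for all }i<j\}$. In particular it is closed when $E$ is closed.

A metric space is $LC^\infty$ if, for every $j\ge0$, every neighborhood $V$ of a point contains a neighborhood $W$ of that point such that all maps $S^j\to W$ extend to maps $D^{j+1}\to V$. Locally contractible spaces are $LC^\infty$.

\begin{definition}\label{def:tame}
A metric digraph is \textbf{tame} if it is proper and every $C_k$ is $LC^\infty$.
\end{definition}

\begin{example}
Tameness depends only on $E$ and the topology of $X$. The following are tame.
\begin{enumerate}
\item Locally finite digraphs, for which each $C_k$ is discrete.
\item Proper metric digraphs with $X$ and $E$ semialgebraic. Each $C_k$ is then semialgebraic, hence locally contractible \citep[Chapter 9]{BCR}. This includes $(X,E_r)$, for all $r$, when $X$ is a closed semialgebraic subset of Euclidean space or a geodesic round sphere.
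\item $(X,E_r)$, for all $r$, when $X$ is a closed connected real-analytic Riemannian manifold. The distance function is subanalytic \citep{Tamm}. So each $C_k$ is compact and subanalytic, hence triangulable \citep{Hardt}.
\end{enumerate}
\end{example}

\section{Homotopy and approximation for metric digraphs}\label{sec:tools}

\subsection{Homotopies of maps}
The following device is familiar from finite spaces \citep{McCord1966}. A special case is used by \citet{MS}.

\begin{lemma}\label{lem:jump}
Let $f,f'\colon Z\to Y$ be continuous maps from a topological space to a closure space. Suppose that for every $z$ and every neighborhood $N$ of $f'(z)$, the set $f^{-1}(N)$ is a neighborhood of $z$. Then $f\simeq f'$ relative to the set where they agree.
\end{lemma}

\begin{proof}
Put $H(z,t)=f(z)$ for $t<1$ and $H(z,1)=f'(z)$. This is continuous on the open set $Z\times[0,1)$. If $N$ is a neighborhood of $f'(z)$, then $H^{-1}(N)$ contains $(f^{-1}(N)\cap f'^{-1}(N))\times I$, which is a neighborhood of $(z,1)$.
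\end{proof}

\subsection{Weak homotopy equivalences}
Let $p\colon M\to Y$ be a continuous map from a topological space to a closure space. Given $g\colon S^{n-1}\to M$, put $\bar g(u)=g(u/|u|)$ for $u\in D^n$ with $|u|\ge\frac12$. A \textbf{collared filling} of $g$ is a continuous $f\colon D^n\to Y$ that equals $p\bar g$ on $\{|u|\ge\frac12\}$. Any extension of $pg$ over $D^n$ is homotopic relative to $S^{n-1}$ to a collared filling: precompose it with $u\mapsto 2u/\max(1,2|u|)$.

\begin{lemma}\label{lem:criterion}
Suppose that for every $n\ge0$, every $g\colon S^{n-1}\to M$ and every collared filling $f$ of $g$, there is an extension $G\colon D^n\to M$ of $g$ with $pG\simeq f$ relative to $S^{n-1}$. Then $p$ is a weak homotopy equivalence.
\end{lemma}

\begin{proof}
Taking $g$ constant, or empty when $n=0$, gives surjectivity on $\pi_n$. If $pg$ extends over $D^n$ then so does $g$, which gives injectivity on $\pi_{n-1}$.
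\end{proof}

\subsection{Ordering by radius}
The next observation will produce the orderings required of a directed simplex. It is the usual argument that metric spaces are monotonically normal; see \citet{HLZ} for that notion.

\begin{lemma}\label{lem:order}
Suppose that balls $B(z_1,\rho_1),\dots,B(z_k,\rho_k)$ have a common point and that $\rho_1\le\dots\le\rho_k$. Then $z_i\in B(z_j,2\rho_j)$ for all $i<j$.
\end{lemma}

\begin{proof}
We have $d(z_i,z_j)<\rho_i+\rho_j\le2\rho_j$.
\end{proof}

\subsection{Approximation by maps into the thickening}
For a metric digraph, Lemma \ref{lem:order} only produces tuples that are close to simplices. Tameness lets us move them onto simplices coherently. To measure the error, set
\[e(y,x)=d\bigl((y,x),E\bigr),\qquad\omega_F(z)=\inf_{\rho>0}\ \sup_{w\in B(z,\rho)}e\bigl(F(w),F(z)\bigr),\]
where $F$ is any function from a metric space to $X$. Since $e(y,x)\le d(y,U_x)$, we have $\omega_F(z)=0$ whenever $(X,E)$ is proper and $F$ is continuous at $z$ as a map to $(X,E)$.

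\begin{proposition}\label{prop:approx}
Let $(X,E)$ be tame, let $K\subset X$ be compact, and let $m\ge0$. There is a function $\gamma\colon(0,1]\to(0,\infty)$ with the following property. Suppose we are given
\begin{itemize}
\item a metric space $P$ homeomorphic to a locally finite simplicial complex of dimension at most $m$, and a continuous function $\theta\colon P\to(0,1]$;
\item a function $F\colon P\to K$ with $\omega_F(z)<\gamma(\theta(z))$ for all $z\in P$;
\item sets $T\subset O\subset P$, with $T$ closed and $O$ open, and a continuous $g\colon O\to\dVRm(X,E)$ with $F(z)\in\supp g(z)\subset K$ for all $z\in O$.
\end{itemize}
Then there is a continuous $G\colon P\to\dVRm(X,E)$ such that
\begin{equation}\label{eq:T}
\|G(w)-g(w)\|<\theta(w)\qquad\text{for all }w\in T,
\end{equation}
and such that every $w\in P$ satisfies at least one of the following.
\begin{enumerate}
\item[(i)] For each $y\in\supp G(w)$ there is a $z\in P$ with $d(z,w)<\theta(w)$, with $d(y,F(z))<\theta(w)$, and with $e(F(w'),F(z))<\theta(w)$ for all $w'$ in a neighborhood of $w$.
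\item[(ii)] $w\in O$, and there is a probability measure $\nu$ with $\supp\nu\subset\supp G(w)$ and $\|\nu-g(w)\|<\theta(w)$.
\end{enumerate}
\end{proposition}

The proof is in Appendix \ref{app}. In both applications $P$ is noncompact and $\theta$ tends to zero at infinity.

\section{Main results}\label{sec:main}

\subsection{Definition of \texorpdfstring{$p_X$}{pX}}
Call $v\in\sigma$ a \textbf{source} of the simplex $\sigma$ if $vEx$ for all $x\in\sigma$. The first term of an admissible listing is a source. Choose a source of each simplex, and define
\[p_X(\mu)=\text{the chosen source of }\supp\mu.\]
For a poset this is McCord's map. We often abbreviate it to $p$.

\begin{lemma}\label{lem:source}
Let $M=|\dVR(X,E)|$ for a digraph, or $M=\dVRm(X,E)$ for a proper metric digraph. Let $\mu\in M$ and $x\in\supp\mu$, and let $N$ be a neighborhood of $x$ in $(X,E)$. Then $p^{-1}(N)$ is a neighborhood of $\mu$.

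Consequently $p\colon M\to(X,E)$ is continuous, and it is homotopic to every continuous $q\colon M\to(X,E)$ with $q(\mu)\in\supp\mu$ for all $\mu$.
\end{lemma}

\begin{proof}
For a digraph, the open star $\{\nu\mid x\in\supp\nu\}$ contains $\mu$, and $p$ maps it into $U_x\subset N$.

In the proper case let $\nu_j\to\mu$. By (W2) there are $x_j\in\supp\nu_j$ with $x_j\to x$. Since $p(\nu_j)Ex_j$, Lemma \ref{lem:proper}(1) gives $d(p(\nu_j),U_x)\to0$. So $p(\nu_j)\in N$ for large $j$.

Taking $x=p(\mu)$ proves continuity. Taking $x=q(\mu)$ and applying Lemma \ref{lem:jump} gives the homotopy.
\end{proof}

Thus the homotopy class of $p_X$ is independent of the choices. The map $f_X$ of \citet{MS} is continuous and sends each point to a vertex of its support, so $f_X\simeq p_X$ for finite digraphs.

\subsection{Arbitrary digraphs}

\begin{proposition}\label{prop:lift}
Let $(X,E)$ be a digraph, $Z$ a metric space and $f\colon Z\to(X,E)$ a continuous map. Let $T\subset O\subset Z$, with $T$ closed and $O$ open, and let $g\colon O\to|\dVR(X,E)|$ be continuous with $pg=f|_O$. Then there is a continuous $G\colon Z\to|\dVR(X,E)|$ with $G|_T=g|_T$ and $pG\simeq f$ relative to $T$.
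\end{proposition}

\begin{proof}
Choose an open $O'$ with $T\subset O'\subset\overline{O'}\subset O$. For each $z\in Z$ choose a ball $B_z=B(z,\rho(z))$ so small that:
\begin{enumerate}
\item $f(B(z,2\rho(z)))\subset U_{f(z)}$;
\item if $z\in O$, then $B_z\subset O$ and $f(z)\in\supp g(w)$ for all $w\in B_z$;
\item if $z\notin O$, then $B_z\cap O'=\varnothing$.
\end{enumerate}
Condition (2) can be met because $g(z)$ lies in the open star of $f(z)$. Take a locally finite partition of unity $(\varphi_z)_{z\in Z}$ with $\varphi_z=0$ outside $B_z$, and set
\[G_0(w)=\sum_z\varphi_z(w)\,\delta_{f(z)}.\]
List the points $z$ with $\varphi_z(w)>0$ as $z_1,\dots,z_k$, in order of nondecreasing radius. Lemma \ref{lem:order} and (1) give $f(z_i)Ef(z_j)$ for $i<j$. Hence $G_0(w)\in|\dVR(X,E)|$. Locally $G_0$ maps into a finite subcomplex with continuous barycentric coordinates, so it is continuous.

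By (2) and (3), $\supp G_0(w)\subset\supp g(w)$ for $w\in O'$. Choose a continuous $\chi\colon Z\to I$ that equals $1$ on $T$ and has closed support in $O'$. Then
\[G=\chi g+(1-\chi)G_0\]
takes values in $|\dVR(X,E)|$ and equals $g$ on $T$. Off the support of $\chi$ it equals $G_0$. On each compact subset of $O'$ it maps into a finite subcomplex with continuous coordinates, and this implies continuity on the metric space $O'$. So $G$ is continuous.

Let $w\in Z$ and $x=pG(w)$. We claim that $f$ maps a neighborhood of $w$ into $U_x$. If $x\in\supp G_0(w)$, then $x=f(z)$ with $w\in B_z$, and (1) applies. Otherwise $w\in O'$ and $x\in\supp g(w)$. For $w'$ near $w$ we then have $x\in\supp g(w')$, and $f(w')$ is a source of this simplex, so $f(w')Ex$. This proves the claim, and Lemma \ref{lem:jump} gives the homotopy.
\end{proof}

\begin{theorem}\label{thm:discrete}
For every digraph $(X,E)$, the map $p_X\colon|\dVR(X,E)|\to(X,E)$ is a weak homotopy equivalence, and it is bijective on homotopy classes of maps from every metrizable space. For a digraph morphism $h\colon(X,E)\to(X',E')$ we have $p_{X'}\circ|h|\simeq h\circ p_X$.
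\end{theorem}

\begin{proof}
Given a collared filling of $g\colon S^{n-1}\to|\dVR(X,E)|$, apply Proposition \ref{prop:lift} to $\bar g$, with $O=\{|u|>\frac12\}$ and $T=S^{n-1}$. By Lemma \ref{lem:criterion}, $p$ is a weak homotopy equivalence.

Let $Z$ be metrizable. The case $T=O=\varnothing$ gives surjectivity on $[Z,-]$. For injectivity, suppose $pg_0\simeq pg_1$, and choose the homotopy to be stationary on $[0,\frac13]$ and on $[\frac23,1]$. Over $O=Z\times([0,\frac13)\cup(\frac23,1])$ it is lifted by $g_0$ and $g_1$. Proposition \ref{prop:lift}, applied to $Z\times I$ with $T=Z\times\{0,1\}$, yields a homotopy from $g_0$ to $g_1$.

Finally, $h(p_X(\mu))$ lies in the support of $|h|(\mu)$. So the last assertion follows from Lemmas \ref{lem:source} and \ref{lem:jump}.
\end{proof}

\begin{remark}
\citet{MS} define geometric realization as a colimit of pseudotopological spaces, which for an infinite complex may differ from the CW realization. The identity from the former to the latter is continuous, and the two constructions agree for finite complexes. They therefore receive the same maps from compact metric spaces, and $p_X$ is a weak homotopy equivalence under either convention.
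\end{remark}

\subsection{\texorpdfstring{$p_X$}{pX} is a weak homotopy equivalence for tame metric digraphs}
An approximation to a map $f$ need not satisfy the hypothesis of Lemma \ref{lem:jump}, however accurate it is. We instead approximate on a cylinder, with an error that vanishes at one end, and use the approximation itself as the homotopy.

\begin{theorem}\label{thm:main}
If $(X,E)$ is tame, then $p_X\colon\dVRm(X,E)\to(X,E)$ is a weak homotopy equivalence.
\end{theorem}

\begin{proof}
Write $M=\dVRm(X,E)$. We verify the hypothesis of Lemma \ref{lem:criterion}. Let $f$ be a collared filling of $g\colon S^{n-1}\to M$.

By Lemma \ref{lem:proper}(2), the metric closure $K_0$ of $f(D^n)$ is compact. By properness so is
\[K=\{y\in X\mid xEy\text{ for some }x\in K_0\}.\]
The set $K$ contains $K_0$. It also contains every $\supp g(u)$, since $f(u)$ is a source of that simplex.

On $Z=D^n\times I$ put $F(u,t)=f(u)$, and put $\bar g(u,t)=\bar g(u)$ where $|u|\ge\frac12$. Let
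\[A=(D^n\times\{0\})\cup(S^{n-1}\times I),\qquad P=Z\setminus A,\qquad\theta(u,t)=\min(t,1-|u|).\]
Then $P\cong\mathbb R^n\times[0,\infty)$ and $\omega_F=0$. Apply Proposition \ref{prop:approx} to $F$ and $\bar g$, with $m=n+1$, $O=P\cap\{|u|>\frac12\}$ and $T=P\cap\{|u|\ge\frac34\}$. We obtain $G\colon P\to M$. Define
\[H\colon Z\to(X,E),\qquad H=pG\text{ on }P,\qquad H=F\text{ on }A.\]

The map $H$ is continuous on the open set $P$. Let $z\in A$ and $w_j\to z$. By \eqref{eq:cont} we must show that $d(H(w_j),U_{F(z)})\to0$. Splitting the sequence into subsequences, it suffices to treat three cases.

\textbf{Case 1:} all $w_j$ lie in $A$. The claim follows from the continuity of $F$.

\textbf{Case 2:} all $w_j$ lie in $P$ and satisfy (i). We have $\theta(w_j)\to0$. Applying (i) to $y=pG(w_j)$ gives points $z_j\to z$ with $d(H(w_j),F(z_j))\to0$. The claim again follows from the continuity of $F$.

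\textbf{Case 3:} all $w_j$ lie in $P$ and satisfy (ii), with measures $\nu_j$. Then $z$ lies in the closed set $\{|u|\ge\frac12\}$, on which $\bar g$ is continuous. Since $\theta(w_j)\to0$, we get $\nu_j\to\bar g(z)$. As $F(z)\in\supp\bar g(z)$, (W2) gives points $x_j\in\supp\nu_j\subset\supp G(w_j)$ with $x_j\to F(z)$. Now $H(w_j)Ex_j$, because $H(w_j)$ is a source of $\supp G(w_j)$. The claim follows from Lemma \ref{lem:proper}(1).

So $H$ is continuous. Define $G_1\colon D^n\to M$ by $G_1(u)=G(u,1)$ for $|u|<1$ and $G_1=g$ on $S^{n-1}$. By \eqref{eq:T},
\[\|G_1(u)-\bar g(u)\|\le1-|u|\qquad\text{for }|u|\ge\tfrac34,\]
so $G_1$ is continuous. Finally, $H$ is a homotopy from $f$ to $pG_1$ relative to $S^{n-1}$.
\end{proof}

\subsection{Metric spaces at a fixed scale}

\begin{theorem}\label{thm:limit}
Let $X$ be a compact metric space such that $(X,E_r)$ is tame, and let $x_0\in X$. For all $n\ge0$,
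\[\pi_n\bigl(\VRm(X;r),\delta_{x_0}\bigr)\cong\pi_n(X_r,x_0)\cong\varprojlim_{s>r}\pi_n\bigl(|\VR_<(X;s)|,x_0\bigr).\]
\end{theorem}

\begin{proof}
The first isomorphism is Theorem \ref{thm:main}. Write $M=\VRm(X;r)$, and fix $n\ge1$ and $s>r$. We find $s'\in(r,s)$ such that:
\begin{enumerate}
\item[(a)] $\pi_{n-1}(X_r)\to\pi_{n-1}(X_{s'})$ is injective;
\item[(b)] $\pi_n(X_r)$ and $\pi_n(X_{s'})$ have the same image in $\pi_n(X_s)$.
\end{enumerate}

Let $\gamma$ be given by Proposition \ref{prop:approx} for $E=E_r$, $K=X$ and $m=n$. Put $\theta_0=\min(\frac12,\frac{s-r}3)$. By compactness there is an $s'\in(r,s)$ with
\begin{equation}\label{eq:sprime}
\max\{e(y,x)\mid d(y,x)\le s'\}<\gamma(\theta_0).
\end{equation}
Let $g\colon S^{n-1}\to M$ be continuous, and let $f\colon D^n\to X_{s'}$ be a collared filling for the composite $M\to X_r\to X_{s'}$. On the open disc $P$ put $\theta(u)=\min(\theta_0,1-|u|)$.

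If $|u|\le\frac12$, then $\theta(u)=\theta_0$. By \eqref{eq:cr}, every cluster value of $f$ at $u$ is within $s'$ of $f(u)$. So \eqref{eq:sprime} and the compactness of $X$ give $\omega_f(u)<\gamma(\theta(u))$. If $|u|>\frac12$, then $f=p\bar g$ near $u$. This map is continuous into $X_r$, so $\omega_f(u)=0$.

Proposition \ref{prop:approx} therefore applies to $f$ and $\bar g$, with $O=P\cap\{|u|>\frac12\}$ and $T=P\cap\{|u|\ge\frac34\}$. By \eqref{eq:T}, the resulting map extends continuously to $G\colon D^n\to M$ with $G=g$ on $S^{n-1}$. Hence $\pi_{n-1}(M)\to\pi_{n-1}(X_{s'})$ is injective. Together with Theorem \ref{thm:main}, this proves (a).

For (b), take $g$ constant at $\delta_{x_0}$, so that $f$ represents an arbitrary class in $\pi_n(X_{s'})$. We claim that for every $w\in D^n$,
\[d\bigl(f(w'),pG(w)\bigr)\le s\qquad\text{for all $w'$ near $w$}.\]
This is clear for $w\in S^{n-1}$. Suppose $w$ satisfies (i), and take the point $z$ belonging to $y=pG(w)$. Then $d(f(w'),f(z))<r+2\theta_0$ and $d(f(z),y)<\theta_0$, which proves the claim. Suppose instead that $w$ satisfies (ii). Then $f=x_0$ near $w$. Testing $\nu-\delta_{x_0}$ against $\min(1,d(\cdot,x_0))$ shows that $\supp G(w)$ has a point within $\theta_0$ of $x_0$. Hence $d(x_0,pG(w))\le r+\theta_0\le s$. Lemma \ref{lem:jump} now gives $f\simeq pG$ in $X_s$, relative to $S^{n-1}$. This proves (b), which is also trivially true in degree $0$.

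Now fix any $n\ge0$. By (a), $\pi_n(X_r)\to\pi_n(X_s)$ is injective for all $s$ sufficiently close to $r$. By (b), each term of a compatible family $(\xi_s)\in\varprojlim_{s>r}\pi_n(X_s)$ has a preimage in $\pi_n(X_r)$. For $s$ close to $r$ this preimage is unique, and so it is independent of $s$. Thus $\pi_n(X_r)\cong\varprojlim_{s>r}\pi_n(X_s)$.

Let $\Gamma_s$ be the digraph on the set $X$ with relation $\{d<s\}$. The identity maps $X_t\to\Gamma_s\to X_s$ are continuous for $t<s$, so
\begin{equation}\label{eq:gamma}
\pi_n(X_r)\xrightarrow{\ \cong\ }\varprojlim_{s>r}\pi_n(\Gamma_s).
\end{equation}
Fix a total order on $X$, and choose the least element of each simplex as its source. The weak homotopy equivalences $|\VR_<(X;s)|\to\Gamma_s$ of Theorem \ref{thm:discrete} then commute with the inclusions and preserve $x_0$. The theorem follows.
\end{proof}

\begin{corollary}\label{cor:gap}
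In Theorem \ref{thm:limit}, suppose that for some $s_0>r$ the inclusions $\VR_<(X;s)\subset\VR_<(X;s_0)$ are homotopy equivalences for all $s\in(r,s_0]$. Then $\VRm(X;r)$ and $|\VR_<(X;s_0)|$ have the same weak homotopy type.
\end{corollary}

\begin{proof}
The maps in the inverse system \eqref{eq:gamma} are isomorphisms for $s\le s_0$. Hence all three maps in $\VRm(X;r)\to X_r\to\Gamma_{s_0}\leftarrow|\VR_<(X;s_0)|$ are weak homotopy equivalences.
\end{proof}

\subsection{The local hypothesis cannot be omitted}
Let $R=\{0\}\cup\{1/j\mid j\ge2\}$, and choose a smooth function $\psi\colon\mathbb R\to[0,\frac12]$ with zero set $R$. Give the Euclidean metric to $X=L_0\cup L_1$, where
\[L_0=[0,\tfrac12]\times\{0\},\qquad L_1=\{(t,1+\psi(t))\mid0\le t\le\tfrac12\}.\]
The metric digraph $(X,E_1)$ is proper, and $C_1=X$ is locally contractible.

\begin{theorem}\label{thm:counter}
For this space, $\pi_1(X,c_1)$ is uncountable, while $\VRm(X;1)$ and $|\VR_\le(X;1)|$ have countable fundamental groups.
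\end{theorem}

\begin{proof}
The simplices at scale $1$ are the nonempty finite subsets of $L_0$, those of $L_1$, and the \emph{rungs} $\{(t,0),(t,1)\}$ with $t\in R$. So $|\VR_\le(X;1)|$ consists of two contractible subcomplexes joined by countably many edges, and its fundamental group is countable.

The thickening is covered by the open sets $M_i=\{\mu\mid\mu(L_i)>0\}$, $i=0,1$. Vertical projection $X\to L_i$ is Lipschitz. Moving each measure linearly to its push-forward deforms $M_i$ onto the convex set of measures on $L_i$, so $M_i$ is contractible. The intersection $M_0\cap M_1$ is the union of the open segments spanned by the rungs.

By the Lebesgue number lemma, a loop based at the midpoint of a rung is homotopic to a finite concatenation of paths, each lying in one $M_i$ and joining two midpoints. The homotopy class of such a path is determined by $i$ and its endpoints. Hence $\pi_1(\VRm(X;1))$ is countable.

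For $j\ge2$, let $\ell_j$ be the image under $p$ of the edge loop
\[(0,0),\ (1/j,0),\ (1/j,1),\ (0,1),\ (0,0).\]
For $J\subset\{2,3,\dots\}$ define $f_J\colon I\to X$ as follows. On $[1/j,1/(j-1)]$ it traverses $\ell_j$ if $j\in J$ and is constant at $(0,0)$ otherwise. Set $f_J(0)=(0,0)$. The values of $\ell_j$ are within $\sqrt{1+j^{-2}}$ of $(0,0)$. So $f_J$ is a continuous loop in $(X,c_1)$, by pasting on $(0,1]$ and by \eqref{eq:cr} at $0$.

Let $\Box$ be the $4$-cycle on $\{0,1\}^2$, in which two vertices are related when they differ in at most one coordinate. Choose an open interval $V_j\ni1/j$ whose closure contains no other point of $R$. Define $q_j\colon X\to\Box$ by sending $(t,y)\in L_i$ to $(1,i)$ if $t\in V_j$, and to $(0,i)$ otherwise.

There is an $\eta>0$ such that points with unrelated images are at distance at least $1+\eta$. Indeed, such a pair has one point on each arc, and exactly one of its first coordinates lies in $V_j$. A sequence of such pairs with distances tending to $1$ would produce a point of $R\cap\partial V_j$, which is empty. Thus $q_j$ maps $B(x,1+\eta)$ into the smallest neighborhood of $q_j(x)$, and $q_j\colon(X,c_1)\to\Box$ is continuous.

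The map $q_j$ identifies the four vertices of the $j$th edge loop with $\Box$. By Theorem \ref{thm:discrete}, $q_j\ell_j$ generates $\pi_1(\Box)\cong\mathbb Z$. The parts of $q_jf_J$ before and after $[1/j,1/(j-1)]$ are loops in the indiscrete subspace $\{0\}\times\{0,1\}$, so they are null-homotopic. Therefore $[q_jf_J]\ne0$ exactly when $j\in J$, and the classes $[f_J]$ are pairwise distinct.
\end{proof}

\appendix
\section{Proof of Proposition \ref{prop:approx}}\label{app}

Fix a tame $(X,E)$, a compact $K\subset X$ and $m\ge0$. We need two compactness lemmas. The first is the classical cell-by-cell extension argument for $LC^\infty$ spaces; compare \citet{Borsuk}.

\begin{lemma}\label{lem:extend}
Given $k\ge1$ and $\eps>0$, every sufficiently small $\eta>0$ has the following property. Let $l\le k$, let $a\in K^l$ satisfy $d(a,C_l)<\eta$, and let $(Q,Q')$ be a finite CW pair with $\dim Q\le m$. Then every map $Q'\to C_l\cap B(a,\eta)$ extends to a map $Q\to C_l\cap B(a,\eps)$.
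\end{lemma}

\begin{proof}
It suffices to treat one value of $l$. We first show that for each $\beta>0$ there is a $\beta'\in(0,\beta]$ such that, for all $a\in K^l$ and $0\le j<m$, every map $S^j\to C_l\cap B(a,\beta')$ extends over the disc in $C_l\cap B(a,\beta)$.

For $b\in K^l$ choose $\beta_b\in(0,\beta/2]$ such that all maps $S^j\to C_l\cap B(b,\beta_b)$ with $0\le j<m$ extend in $C_l\cap B(b,\beta/2)$. If $b\in C_l$, this is possible by tameness. Otherwise take a ball disjoint from the closed set $C_l$. Cover $K^l$ by finitely many balls $B(b,\beta_b/2)$, and let $\beta'$ be the least of their radii. If $a\in B(b,\beta_b/2)$, then $B(a,\beta')\subset B(b,\beta_b)$ and $B(b,\beta/2)\subset B(a,\beta)$. So $\beta'$ has the required property.

Now put $\eta_m=\eps$ and $\eta_j=(\eta_{j+1})'$ for $j=m-1,\dots,0$, and let $\eta\le\eta_0$. Send the vertices outside $Q'$ to a point of $C_l\cap B(a,\eta)$. Then extend successively over the $j$-cells inside $C_l\cap B(a,\eta_j)$, for $j=1,\dots,m$.
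\end{proof}

\begin{lemma}\label{lem:near}
Given $k\ge1$ and $\eta>0$, every sufficiently small $\gamma>0$ has the following property. If $l\le k$ and $x\in K^l$ satisfies $e(x_i,x_j)<\gamma$ for all $i<j$, then $d(x,C_l)<\eta$.
\end{lemma}

\begin{proof}
Otherwise, for some $l$, a sequence of counterexamples with $\gamma\to0$ converges to a point $x\in K^l$ with $d(x,C_l)\ge\eta$. Since $E$ is closed, $x_iEx_j$ for all $i<j$. So $x\in C_l$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:approx}]
\textbf{Step 1: constants.} For $n\ge0$ put $\alpha_n=2^{-n-3}$. Choose integers $1\le k_0\le k_1\le\cdots$ such that $k_n$ satisfies (W3) for $K$ and $\alpha_n$.

Choose numbers $\eps(n,q)>0$ for $n\ge0$ and $0\le q\le m+1$, nonincreasing in each variable, with $\eps(n,0)=\alpha_n$. For $q\le m$ we require that $\eta=\eps(n,q+1)$ satisfy Lemma \ref{lem:extend} for $k=(m+1)k_n$ and $\eps=\eps(n,q)$. This can be done by recursion on $n$, and for each $n$ by recursion on $q$.

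Finally choose $\gamma_0\ge\gamma_1\ge\cdots>0$ with $\gamma_n\le\eps(n,m+1)$, such that $\gamma_n$ satisfies Lemma \ref{lem:near} for $k=m+1$ and $\eta=\eps(n,m+1)$. Define
\[\gamma(t)=\gamma_{n+1}\qquad\text{for }2^{-n-1}<t\le2^{-n}.\]
This function depends only on $(X,E)$, $K$ and $m$.

\medskip
\textbf{Step 2: labels and balls.} Let $P,\theta,F,T,O,g$ be as in the statement. Choose an open $O'$ with $T\subset O'\subset\overline{O'}\subset O$. For $z\in P$ define $n(z)$ by $2^{-n(z)-1}<\theta(z)\le2^{-n(z)}$.

Attach a probability measure $\lambda_z$ to each $z$. If $z\notin O'$, let $\lambda_z=\delta_{F(z)}$. If $z\in O'$, use (W3) to choose $\lambda_z$ with at most $k_{n(z)}$ atoms, all in $\supp g(z)$, and with $\|\lambda_z-g(z)\|\le\alpha_{n(z)}$. Write $\lambda_z=\sum_ht_{z,h}\delta_{a_{z,h}}$ with positive weights, and let $a_z=(a_{z,h})_h$. All entries of $a_z$ lie in $K$. For every $z\in O$ they lie in $\supp g(z)$.

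Choose $0<\rho(z)\le\alpha_{n(z)}$ so small that $B_z=B(z,\rho(z))$ satisfies the following.
\begin{enumerate}
\item[(B1)] $\frac34\theta(z)<\theta(w)<\frac54\theta(z)$ for all $w\in B_z$.
\item[(B2)] $e(F(w),F(z))<\gamma_{n(z)+1}$ for all $w\in B(z,2\rho(z))$.
\item[(B3)] If $z\in O$, then $B_z\subset O$. Moreover, for $w\in B_z$ we have $\|g(w)-g(z)\|<\alpha_{n(z)}$, and each entry of $a_z$ is at distance less than $\gamma_{n(z)+1}$ from $\supp g(w)$.
\item[(B4)] If $z\in O'$, then $B_z\subset O'$. If $z\notin O'$, then $B_z\cap T=\varnothing$. If $z\notin O$, then $B_z\cap O'=\varnothing$.
\end{enumerate}
Here (B2) uses the hypothesis on $\omega_F$, and (B3) uses (W2). By (B1),
\begin{equation}\label{eq:alpha}
3\alpha_{n(z)}<\theta(w)\qquad\text{for }w\in B_z.
\end{equation}
Also, if $B_z$ meets $B_{z'}$, then $\frac35<\theta(z)/\theta(z')<\frac53$, and so $|n(z)-n(z')|\le1$.

\medskip
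\textbf{Step 3: approximate simplices.} Subdivide a triangulation of $P$ so that the closed star of each vertex $v$ lies in some ball $B_{z_v}$ \citep[Theorem 16.4]{Munkres}. The new triangulation is still locally finite. For a simplex $\sigma$ of it, put
\[n(\sigma)=\max_{v\in\sigma}n(z_v),\qquad a_\sigma=(a_{z_v,h})_{v\in\sigma,\,h}.\]
The tuple $a_\sigma$ has at most $(m+1)k_{n(\sigma)}$ entries. Let $C_\sigma$ be the clique space of tuples with the same index set. The balls $B_{z_v}$, $v\in\sigma$, all contain $|\sigma|$. Hence $n(\sigma)\le n(z_v)+1$, and so $\gamma_{n(z_v)+1}\le\gamma_{n(\sigma)}$, for each $v\in\sigma$. We claim that
\begin{equation}\label{eq:near}
d(a_\sigma,C_\sigma)<\eps(n(\sigma),m+1).
\end{equation}

Suppose first that no $z_v$ with $v\in\sigma$ lies in $O'$. Then $a_\sigma=(F(z_v))_{v\in\sigma}$. Order the vertices by nondecreasing $\rho(z_v)$. Lemma \ref{lem:order} and (B2) give $e(F(z_v),F(z_{v'}))<\gamma_{n(\sigma)}$ whenever $v$ precedes $v'$. Now \eqref{eq:near} follows from Lemma \ref{lem:near}.

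Suppose instead that some $z_v$ lies in $O'$, and pick $w\in|\sigma|$. By (B4), $w\in O'$, and therefore $z_{v'}\in O$ for all $v'\in\sigma$. By (B3), each entry of $a_\sigma$ can be moved by less than $\gamma_{n(\sigma)}$ into the simplex $\supp g(w)$. The resulting tuple lies in $C_\sigma$, which proves \eqref{eq:near}.

\medskip
\textbf{Step 4: coherent correction.} Let $b_v\colon P\to I$ be the barycentric coordinate of $v$. For a nonempty set $\sigma$ of vertices put
\[Q_\sigma=\Bigl\{w\in P\Bigm| b_v(w)\ge\tfrac1{m+2}\text{ for all }v\in\sigma\Bigr\}.\]
This set is empty unless $\sigma$ is a simplex, and $Q_\sigma\cap Q_\tau=Q_{\sigma\cup\tau}$. The hyperplanes $b_v=\frac1{m+2}$ cut the simplices of $P$ into convex cells. Each $Q_\sigma$ is a finite subcomplex of the resulting cell complex.

We construct continuous maps
\[y_\sigma\colon Q_\sigma\to C_\sigma\cap B\bigl(a_\sigma,\eps(n(\sigma),\dim\sigma)\bigr)\]
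such that $y_\sigma|_{Q_\tau}=\mathrm{pr}_\sigma\circ y_\tau$ whenever $\sigma\subset\tau$. Here $\mathrm{pr}_\sigma$ forgets the coordinates belonging to $\tau\setminus\sigma$. It maps $C_\tau$ into $C_\sigma$, sends $a_\tau$ to $a_\sigma$, and does not increase distances.

Proceed by descending induction on $q=\dim\sigma$. Let $Q'=\bigcup_{\tau\supsetneq\sigma}Q_\tau$, a finite and possibly empty union. Two of the maps $\mathrm{pr}_\sigma y_\tau$ and $\mathrm{pr}_\sigma y_{\tau'}$ agree on any nonempty overlap, since both equal $\mathrm{pr}_\sigma y_{\tau\cup\tau'}$ there. So they define a continuous map $Q'\to C_\sigma$.

For $\tau\supsetneq\sigma$ we have $n(\tau)\ge n(\sigma)$ and $\dim\tau\ge q+1$. This map therefore takes values in $B(a_\sigma,\eps(n(\sigma),q+1))$. By \eqref{eq:near}, also $d(a_\sigma,C_\sigma)<\eps(n(\sigma),q+1)$. Lemma \ref{lem:extend} extends the map over $Q_\sigma$ with the required bound, which completes the induction.

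\medskip
\textbf{Step 5: the map $G$.} Every point has a barycentric coordinate of size at least $\frac1{m+1}$. So normalizing the functions $\max(0,b_v-\frac1{m+2})$ gives a locally finite partition of unity $(\varphi_v)$, and the open set $\{\varphi_v>0\}$ lies in $Q_{\{v\}}$. For $w\in Q_{\{v\}}$, let $y_{v,h}(w)$ be the entries of $y_{\{v\}}(w)$ and put
\[\nu_v(w)=\sum_ht_{z_v,h}\,\delta_{y_{v,h}(w)}.\]
Define
\[G(w)=\sum_v\varphi_v(w)\,\nu_v(w).\]
Each $\nu_v$ is continuous by (W1) and has norm $1$. Hence $\varphi_v\nu_v$, extended by zero, is continuous, and so is $G$.

Given $w$, let $\sigma=\{v\mid\varphi_v(w)>0\}$. Then $w\in Q_\sigma$. By Step 4, $\supp G(w)$ is the set of entries of $y_\sigma(w)\in C_\sigma$. Thus $G(w)\in\dVRm(X,E)$.

It remains to check the estimates. For each $v\in\sigma$ we have $w\in B_{z_v}$, and $y_{\{v\}}(w)$ is at distance less than $\alpha_{n(z_v)}$ from $a_{z_v}$. If $z_v\in O'$, then $w\in O$, and (W1), (B3) and \eqref{eq:alpha} give
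\[\|\nu_v(w)-g(w)\|\le\|\nu_v(w)-\lambda_{z_v}\|+\|\lambda_{z_v}-g(z_v)\|+\|g(z_v)-g(w)\|<3\alpha_{n(z_v)}<\theta(w).\]
So (ii) holds, with $\nu=\nu_v(w)$, as soon as one $z_v$ with $v\in\sigma$ lies in $O'$. If $w\in T$, then all of them do by (B4), and averaging gives \eqref{eq:T}.

If none of them lies in $O'$, then each $y\in\supp G(w)$ is at distance less than $\alpha_{n(z)}$ from $F(z)$, where $z=z_v$ for some $v\in\sigma$. Moreover $d(z,w)<\rho(z)\le\alpha_{n(z)}$. By (B2), $e(F(w'),F(z))<\gamma_{n(z)+1}\le\alpha_{n(z)}$ for all $w'$ in the neighborhood $B_z$ of $w$. By \eqref{eq:alpha}, condition (i) holds.
\end{proof}

\end{document}
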